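\documentclass[10pt, conference, letterpaper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\sumR}{\sum_{r=1}^R}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{enhancement}{Enhancement}

\title{A Short Proof of the Blocking Limit for \\
Load Balancing with Multiple Dispatchers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Under Join-the-Idle-Queue (JIQ) load balancing, dispatchers learn about
idle servers through tokens. Van der Boor, Borst and van Leeuwaarden
showed that in the many-server limit the blocking probability depends
only on the total load and on the share of the least-loaded dispatcher.
We prove their theorem in a few lines, from one level-crossing equation
and the fact that a variance is nonnegative. The proof needs no product
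form, coupling, recursion or fluid limit. It treats all loads at once,
and bounds the error by $\sqrt{R/(\lambda N)}$ for $R$ dispatchers,
$N$ servers and load $\lambda$ per server.

Since the stationary distribution is never computed, the argument also
applies when tokens are allotted non-uniformly or exchanged among the
dispatchers. In both cases it yields the limiting blocking probability
without an interchange of limits.
\end{abstract}

\section{Introduction}

{\em Background and motivation.}
In the Join-the-Idle-Queue (JIQ) scheme \cite{BB08,LXKGLG11}, a server
that runs out of work leaves a token with a dispatcher, which spends it
on a later job. With several equally loaded dispatchers the scheme is
asymptotically optimal \cite{Stolyar17}. Van der Boor, Borst and van
Leeuwaarden \cite{BBL17} discovered that any imbalance destroys this
property. Their main theorem \cite[Theorem~1]{BBL17} gives the limiting
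fraction of jobs that are lost when a dispatcher without tokens has to
discard its arrivals. See \cite{BBLM22} for the wider context.

The proof in \cite{BBL17} starts from the product-form distribution of
a closed Jackson network, and couples the system to a better and a
worse one. The first is handled through the asymptotics of a ratio of
truncated exponential series, and the second through a recursion in the
number of dispatchers. The details of the couplings and of the
asymptotics are left out there. The purpose of this paper is to show
that all of these steps can be avoided.

{\em Key contributions.}
The number of tokens at a dispatcher crosses each level equally often
in both directions. We sum this equation over the levels~$k$, once with
weight~$1$ and once with weight~$k$. This has two uses:

1) It gives a complete proof of \cite[Theorem~1]{BBL17}, with an
explicit error bound and without case distinctions.

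2) It gives the limiting blocking probability under each of the two
enhancements proposed in \cite{BBL17}. For token exchange, the analysis
there assumes that the many-server and stationary limits commute, and
we remove this assumption.

The paper \cite{BBL17} also studies a second model, in which jobs queue
instead of being discarded. We do not treat that model or its
waiting-time formula \cite[Theorem~2]{BBL17}.

{\em Discussion of alternative proofs and related work.}
The tokens form a closed network with one infinite-server station and
several single-server stations. Large networks of this kind have been
analyzed through fluid limits and Lyapunov functions \cite{BDLY19}, and
through estimates on the product form \cite{BFL22,JM25}.

The shortest earlier route to the theorem that we know of is mean value
analysis \cite{RL80}, which has produced many throughput bounds
\cite{BS23,BWLG22,CMS08,Kriz84}. Closest to our work is the square-root
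bound of Casale, Muntz and Serazzi \cite{CMS08}, reviewed in
\cite[Appendix~IV]{Thomasian23}. It implies our key inequality
\eqref{key}, even in slightly sharper form, so we do not claim that
inequality as new. That route needs the product form, the arrival
theorem derived from it, the resulting recursion between populations
$N$ and $N-1$, and a separate inequality comparing the throughputs at
these two populations. We stay within one system. The level-crossing
equation replaces the first three ingredients, and
$\E[X_0^2]\geq(\E X_0)^2$ replaces the fourth, where $X_0$ is the
number of busy servers.

The tools themselves are classical. The first-moment half of the proof
is the usual bottleneck bound \cite{DB78}, and is part of the informal
explanation in \cite{BBL17}. Bounding a queue through the stationarity
of a quadratic function goes back to Kingman \cite{Kingman62}, and was
developed for networks, including closed ones, in
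\cite{BPT94,JOK97,KK94}. For a single dispatcher our second-moment
identity is the textbook formula for the variance of the carried
traffic in the Erlang loss model. Our contribution is to observe that
these tools alone prove the theorem.

{\em Organization of the paper.}
Section~\ref{model} describes the model and states the results.
Section~\ref{crossing} contains the entire proof of the main theorem.
Section~\ref{enh} deals with the enhancements, and Section~\ref{conc}
concludes. The Appendix covers phase-type service times.

\section{Model description, notation and key results}
\label{model}

There are $N$ identical servers and $R$ dispatchers. Dispatcher~$r$
receives a Poisson stream of jobs of rate $\alpha_r\lambda N$, where
$\lambda>0$, $\alpha_1\geq\dots\geq\alpha_R>0$ and $\sumR\alpha_r=1$.
Service times are exponential with mean~$1$. On finishing a job, a
server hands a token to a uniformly chosen dispatcher. An arriving job
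uses up one of the tokens of its dispatcher and enters service at the
server that issued it. If its dispatcher has no token, the job is
blocked and lost. All arrival streams, service times and random choices
are independent.

Let $X_0$ be the number of busy servers and $X_r$ the number of tokens
at dispatcher~$r$. Every idle server has exactly one token outstanding,
so
\begin{equation}\label{total}
X_1+\dots+X_R=N-X_0.
\end{equation}
The vector $X=(X_0,\dots,X_R)$ is a finite Markov chain. It is
irreducible, as every state communicates with $(N,0,\dots,0)$.
Throughout, $\PP$ and $\E$ refer to its stationary distribution. Since
the arrivals are Poisson, the blocking probability
$B=B(R,N,\lambda,\alpha)$ is given by
\begin{equation}\label{defB}
1-B=\sumR\alpha_r\,\PP(X_r>0).
\end{equation}

In Section~\ref{crossing} we prove the following quantitative form of
\cite[Theorem~1]{BBL17}.

\begin{theorem}[Limiting blocking probability]\label{main}
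Let $B^*=\max\{1-R\alpha_R,\,1-1/\lambda\}$. For all $R$, $N$,
$\lambda$ and $\alpha$,
\[
0\leq B(R,N,\lambda,\alpha)-B^*\leq\sqrt{\frac{R}{\lambda N}}.
\]
In particular, $B(R,N,\lambda,\alpha)\to B^*$ as $N\to\infty$.
\end{theorem}

The two terms in $B^*$ come from two ceilings on the throughput. The
servers can complete at most $N$ jobs per unit time. Also,
dispatcher~$R$ receives a fraction $1/R$ of all tokens and spends them
at rate at most $\alpha_R\lambda N$, which caps the throughput at
$R\alpha_R\lambda N$. We will see that the {\em product\/} of the
distances to the two ceilings is $O(N)$. The smaller distance is
therefore $O(\sqrt N)$.

Two remedies for unequal loads were proposed in \cite{BBL17}.

\begin{enhancement}[Non-uniform token allotment]\label{enh1}
Each new token goes to dispatcher~$r$ with probability $\beta_r>0$,
where $\sumR\beta_r=1$.
\end{enhancement}

\begin{enhancement}[Token exchange]\label{enh2}
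At rate $\nu>0$, each outstanding token moves to a dispatcher drawn
uniformly from all $R$ dispatchers.
\end{enhancement}

Write $[y]^+=\max\{y,0\}$, and let $\theta>0$ be the solution of
\begin{equation}\label{theta}
\sumR\Big(\min\{\theta,\alpha_r\lambda\}
+\frac{[\theta-\alpha_r\lambda]^+}{\nu}\Big)=1.
\end{equation}
It exists and is unique, because the left-hand side increases
continuously and strictly from $0$ to $\infty$.

\begin{proposition}[Blocking under the enhancements]\label{prop}
Under Enhancement~\ref{enh1}, Theorem~\ref{main} holds with
$R\alpha_R$ replaced by $\min_r\alpha_r/\beta_r$. Under
Enhancement~\ref{enh2},
\begin{equation}\label{exchange}
\Big|B-\sumR\Big[\alpha_r-\frac{\theta}{\lambda}\Big]^+\Big|
\leq\frac1\lambda\sqrt{\frac{R\max\{1,\nu\}}{N}}.
\end{equation}
For $\lambda<1$, blocking thus vanishes as $N\to\infty$ if and only if
$\beta=\alpha$ in the first case, and if and only if
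$\nu\geq\frac{\lambda}{1-\lambda}(R\alpha_1-1)$ in the second.
\end{proposition}

These two conditions are the ones identified as sufficient in
\cite[Proposition~1]{BBL17}.

\section{Level-crossing argument}
\label{crossing}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $m=\E X_0$ and $a_r=R\alpha_r\lambda N$. The count $X_r$ goes up by
one at rate $X_0/R$ and, when positive, down by one at rate $a_r/R$. In
stationarity the probability flows out of and into the set $\{X_r<k\}$
are equal, so
\begin{equation}\label{cut}
\E[X_0\ind{X_r=k-1}]=a_r\,\PP(X_r=k),\qquad k\geq1.
\end{equation}
Summing over $k$, with weights $1$ and $k$ respectively, gives
\begin{align}
m&=a_r\,\PP(X_r>0),\label{first}\\
\E[X_0(X_r+1)]&=a_r\,\E X_r.\label{second}
\end{align}
By \eqref{defB} and \eqref{first}, $m=\lambda N(1-B)$. By \eqref{first}
and $X_0\leq N$,
\[
m\leq M:=\min\{a_R,N\}=\lambda N(1-B^*).
\]
Now sum \eqref{second} over $r$. Using $a_r\geq a_R$ and \eqref{total},
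and then $\E[X_0^2]\geq m^2$, we get
\[
a_R(N-m)\leq\E[X_0(N-X_0+R)]\leq m(N-m+R),
\]
that is,
\begin{equation}\label{key}
(a_R-m)(N-m)\leq Rm.
\end{equation}
Both factors on the left are at least $M-m\geq0$, and
$m\leq\lambda N$. Hence
\[
0\leq\lambda N(B-B^*)=M-m\leq\sqrt{R\lambda N}.\qedhere
\]
\end{proof}

Two refinements can be read off from the same lines. First, the larger
factor in \eqref{key} is at least $|N-a_R|$. Away from the curve
$R\alpha_R\lambda=1$ the error is therefore $O(1/N)$:
\[
B-B^*\leq\frac{R}{N\,|1-R\alpha_R\lambda|}.
\]
Second, summing \eqref{second} over $r$ without any estimate gives
\[
\operatorname{Var}(X_0)+\sumR(a_r-m)\,\E X_r=Rm.
\]
Since $m\leq a_R$, every term on the left is nonnegative, and
$\E X_r\leq R\alpha_R/(\alpha_r-\alpha_R)$ whenever
$\alpha_r>\alpha_R$. So, on average, all but a bounded number of the
outstanding tokens lie with the least-loaded dispatchers. This
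quantifies the accumulation of tokens described in \cite{BBL17}.

\section{Enhancements}
\label{enh}

This section proves Proposition~\ref{prop}.

\subsection{Non-uniform token allotment}

Put $a_r=\alpha_r\lambda N/\beta_r$. Then $X_r$ goes up at rate
$\beta_rX_0$ and, when positive, down at rate $\beta_ra_r$, so
\eqref{cut}--\eqref{second} still hold. As before,
$1-B=\sumR\alpha_rm/a_r=m/(\lambda N)$. The rest of the proof is
unchanged, with $\min_ra_r$ in place of $a_R$. For $\lambda<1$ the
limit is zero exactly when $\min_r\alpha_r/\beta_r=1$. This means
$\beta=\alpha$, because both vectors sum to one.

\subsection{Token exchange}

Write $I=N-X_0$ and $A=(X_0+\nu I)/R$, and put
\[
q=\E A,\quad x_r=\E X_r,\quad u_r=\alpha_r\lambda N\,\PP(X_r=0),
\]
so that $\sumR u_r=\lambda NB$. The count $X_r$ now goes up and down by
one at the respective rates
\begin{align*}
f_r&=A-\nu X_r/R,\\
g_r&=\alpha_r\lambda N\ind{X_r>0}+\nu X_r-\nu X_r/R.
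\end{align*}
The level-crossing equation reads
$\E[f_r\ind{X_r=k-1}]=\E[g_r\ind{X_r=k}]$.

{\em First moments.}
Summing with weight $1$ gives $\E f_r=\E g_r$, which is the first of
the relations
\begin{equation}\label{linear}
\begin{gathered}
u_r=\alpha_r\lambda N-q+\nu x_r,\\
\sumR(u_r-x_r)=(\lambda-1)N.
\end{gathered}
\end{equation}
The second follows from the first, as $Rq=N+(\nu-1)\sum_rx_r$.

{\em Second moments.}
Summing with weight $k$ gives $\E[(X_r+1)f_r]=\E[X_rg_r]$, or
\[
\alpha_r\lambda Nx_r=\E[AX_r-\nu X_r^2]+q-\nu x_r/R.
\]
On the hyperplane \eqref{total}, the function
\[
\sumR(AX_r-\nu X_r^2)
=\frac{I(N-I)}{R}-\nu\sumR\Big(X_r-\frac IR\Big)^2
\]
is concave in $X$. By Jensen's inequality its mean is at most
$\sum_r(qx_r-\nu x_r^2)$. Summing over $r$ and using \eqref{linear}, we
obtain the analogue of \eqref{key}:
\begin{equation}\label{slack}
\sumR u_rx_r\leq Rq\leq N\max\{1,\nu\}.
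\end{equation}

{\em Comparison with the fixed point.}
Define
\[
u_r^*=N[\alpha_r\lambda-\theta]^+,\qquad
x_r^*=N[\theta-\alpha_r\lambda]^+/\nu.
\]
These numbers are nonnegative, and $u_r^*x_r^*=0$. By \eqref{theta}
they satisfy both relations in \eqref{linear}, with $N\theta$ in place
of $q$. Let $d_r=x_r-x_r^*$ and $D=\sum_rd_r$. Subtracting the two sets
of relations shows that $\sum_r(u_r-u_r^*)=D$ and that
$u_r-u_r^*-\nu d_r$ does not depend on $r$. Thus
$u_r-u_r^*=\nu d_r+(1-\nu)D/R$, and
\begin{align*}
\sumR u_rx_r&\geq\sumR(u_r-u_r^*)(x_r-x_r^*)\\
&=\nu\sumR d_r^2+(1-\nu)\frac{D^2}{R}\geq\frac{D^2}{R},
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Since
$D=\lambda NB-\sum_ru_r^*$, this and \eqref{slack} prove
\eqref{exchange}.

The limit in \eqref{exchange} is zero exactly when
$\theta\geq\alpha_1\lambda$. Equivalently, the left-hand side of
\eqref{theta} is at most $1$ at the point $\alpha_1\lambda$, that is,
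$\lambda+\lambda(R\alpha_1-1)/\nu\leq1$. For $\lambda<1$ this is the
stated condition on $\nu$. \qed

\section{Conclusion}
\label{conc}

The blocking limit for JIQ with several dispatchers follows from two
moments of a single level-crossing equation. The first shows that the
throughput stays below two ceilings, and the second that it nearly
reaches one of them. The error bound is uniform in the load profile,
and for fixed $\lambda$ it tends to zero whenever $R=o(N)$.

When jobs queue instead of being blocked, tokens are issued only by
servers that hold exactly one job. Their number is not determined by
the token counts, so the argument does not carry over directly. Whether
a similarly short proof exists for that model is left open.

\appendix[Phase-type service times]

It is remarked in \cite{BBL17} that the theorem extends to phase-type
service times of mean~$1$, by the classical insensitivity of
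infinite-server stations \cite{Kelly79}. For completeness we include
the standard verification. Nothing above depends on it.

Let a service start in phase $j$ with probability $p_j$, move from
phase $i$ to phase $j\neq i$ at rate $\mu_{ij}$, and end from phase $j$
at rate $t_j$. Let $v_j$ be the mean time that it spends in phase $j$,
and discard phases with $v_j=0$. Then $\sum_jv_j=1$. A service ends
once, and leaves each phase as often as it enters it, so
\begin{equation}\label{traffic}
\begin{gathered}
\sum_jv_jt_j=1,\\
v_j\Big(t_j+\sum_{i\neq j}\mu_{ji}\Big)
=p_j+\sum_{i\neq j}v_i\mu_{ij}.
\end{gathered}
\end{equation}
Regard the token of a busy server as located in its current phase. To a
configuration with $c_j$ tokens in phase $j$ and $n_r$ tokens at
dispatcher $r$, assign the weight
\[
w=\prod_j\frac{v_j^{c_j}}{c_j!}\prod_{r=1}^Ra_r^{-n_r},
\qquad a_r=R\alpha_r\lambda N.
\]
Each transition moves one token and leaves a configuration $s$ of $N-1$
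tokens in place. For fixed $s$, weight times transition rate equals
$w(s)p_j/R$ for a move from dispatcher $r$ to phase $j$,
$w(s)v_i\mu_{ij}$ for a move from phase $i$ to phase $j$, and
$w(s)v_jt_j/R$ for a move from phase $j$ to dispatcher $r$. By
\eqref{traffic} these flows balance at every location of the moving
token. Summing over $s$ shows that $w$ is an invariant measure. It is
unique up to scaling, since the state with all tokens at dispatcher~$1$
can be reached from every state.

By the multinomial theorem, $\PP(X=n)$ is then proportional to
$(n_0!)^{-1}\prod_ra_r^{-n_r}$, whatever the phase-type distribution.
By \eqref{defB}, $B$ is the same as for exponential service times, and
Theorem~\ref{main} holds unchanged.

\end{document}
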